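\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\clP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}[\log]}}
\newcommand{\exqed}{\hfill$\square$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newenvironment{ithm}{\begin{enumerate}[label={\rm(\alph*)},leftmargin=22pt,
  topsep=3pt,itemsep=1pt]}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
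\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The Thompson and Chermak--Delgado subgroups]{The complexity of the
Thompson and Chermak--Delgado subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of the Thompson subgroup of a permutation
$p$-group. Deciding membership in this subgroup, or in its center, is complete
for $\PNP$, even for groups of class two. Hence neither can be constructed in
polynomial time unless $\clP=\NP$. By contrast, we construct the
Chermak--Delgado subgroup of an arbitrary permutation group in deterministic
polynomial time. This yields a characteristic abelian subgroup whose index is
at most the square of the least index of an abelian subgroup. Under the Unique
Games Conjecture, achieving any smaller exponent is $\NP$-hard. Our algorithm
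optimizes over chains of normal subgroups, and improves a chain by computing a
noncommutative rank.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Constructing characteristic subgroups is a basic task in computing with finite
groups. For a permutation group given by generators, most of the classical ones
can be found in polynomial time. The library assembled by Kantor and
Luks~\cite{KL} includes the derived and central series, the Fitting subgroup,
the solvable radical, and the socle; see also~\cite{Seress}. It does not include
the Thompson subgroup, on which much of local group theory
rests~\cite{Thompson,Glauberman}. The question of whether this subgroup can be
found in polynomial time goes back, we believe, to~\cite{KL}, and we know of no
answer in the literature. We answer it here, together with the same question for
a close relative introduced by Chermak and Delgado~\cite{CD}.

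\begin{defn}\label{def:main}
The \emph{Thompson subgroup} $J(P)$ of a finite $p$-group $P$ is generated by
the abelian subgroups of $P$ of largest order. The \emph{Chermak--Delgado
subgroup} $M(G)$ of a finite group $G$ is the least of the subgroups $A\leq G$
that maximize $|A|\,|C_G(A)|$.
\end{defn}

Recall that $\PNP$ is the class of problems that can be decided in polynomial
time with logarithmically many queries to an $\NP$ oracle. It contains both
$\NP$ and $\mathsf{coNP}$. Our first result is the following.

\begin{mainthm}\label{thm:thompson}
Fix a prime $p$. Given generators for a $p$-group $P\leq\Sym(n)$ and an element
$g\in P$, each of the following problems is complete for $\PNP$ under
polynomial-time many-one reductions.
\begin{ithm}
\item Decide whether $g\in J(P)$.
\item Decide whether $g\in Z(J(P))$.
\end{ithm}
Both remain complete if $P$ has class at most $2$ and all of its orbits have
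length at most $p^2$.
\end{mainthm}

Membership in a permutation group can be tested in polynomial time. Thus,
generators for $J(P)$ or $Z(J(P))$ cannot be found in polynomial time unless
$\clP=\NP$. The definition of $M(G)$ is also an optimization over all subgroups,
but its complexity is quite different.

\begin{mainthm}\label{thm:cd}
There is a deterministic polynomial-time algorithm that, given generators for
$G\leq\Sym(n)$, returns generators for $M(G)$.
\end{mainthm}

We place no restriction on $G$. By using the regular representation,
Theorem~\ref{thm:cd} also applies to groups given by multiplication tables.

\subsection{Finding large abelian subgroups}

Let $a(G)$ be the least index of an abelian subgroup of $G$. The best known
property of $M(G)$ is the following; see \cite[\S 1G]{Isaacs} or
Section~\ref{sec:pairs}.

\begin{fact}[Chermak--Delgado]\label{fact:cd}
The subgroup $M(G)$ is characteristic and abelian, and $|G:M(G)|\leq a(G)^2$.
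\end{fact}

Theorem~\ref{thm:cd} makes this statement effective. Improving the exponent is
hard, even if we do not ask for a characteristic subgroup.

\begin{mainthm}\label{thm:approx}
Fix a prime $p$ and a real number $c\geq 1$. Suppose a polynomial-time algorithm
finds an abelian subgroup of index at most $a(P)^c$ in every permutation
$p$-group $P$. Then a minimum vertex cover of a graph can be approximated within
a factor $c$ in polynomial time.
\end{mainthm}

The latter task is $\NP$-hard for every $c<\sqrt2$ by~\cite{KMS}. Under the
Unique Games Conjecture, it is $\NP$-hard for every $c<2$ by~\cite{KR}.

\subsection{From bilinear maps to groups}

In a $p$-group of class $2$ and exponent $p$, commutation is a bilinear
map~\cite{Baer}, and both subgroups in Definition~\ref{def:main} are governed by
linear algebra. Abelian subgroups come from totally isotropic subspaces. Bei,
Chen, Guan, Qiao, and Sun~\cite{BCGQS} showed that the independence number of a
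graph is the largest dimension of a totally isotropic subspace for an associated
bilinear map. They deduced that finding a largest abelian subgroup of a matrix
group is $\NP$-hard. For Theorems~\ref{thm:thompson} and~\ref{thm:approx} we
realize their bilinear maps by permutation groups of small degree, and we
determine the span of all largest isotropic subspaces.

In the same groups, finding $M(P)$ amounts to finding two orthogonal subspaces
of largest total dimension. This is a form of the noncommutative rank problem.
Over finite fields it was solved in polynomial time by Ivanyos, Qiao, and
Subrahmanyam~\cite{IQS}, and by a different method by Hamada and
Hirai~\cite{HH}. In groups of larger class, however, commutation is not
bilinear, and $M(P)$ can lie far above the center.

\begin{ex}\label{ex:wreath}
Let $p$ be odd, and let $P=C_p\wr C_p$ have base group $D$. Then $|P|=p^{p+1}$
and $|Z(P)|=p$. Every element outside $D$ has a centralizer of order $p^2$,
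which meets $D$ in $Z(P)$. Hence, if $[A,B]=1$ and $A$ and $B$ do not both lie
in $D$, then $|A|\,|B|\leq p^{p+2}<|D|^2$. So $M(P)=D$, and this subgroup lies
in no proper term of the upper central series of $P$, which has length $p$.
\exqed
\end{ex}

We therefore optimize over long \emph{chains} of pairs of commuting subgroups.
If consecutive terms of a chain are close, then commutation between its factors
is bilinear. The best way to move every term by at most one step can then be
read from a single noncommutative rank computation. We show that a chain which
admits no improvement of this kind is optimal, and that one of its terms is the
pair we seek. This argument is modeled on steepest descent for $L$-convex
functions~\cite{Murota}. Hirai~\cite{Hirai} used such a descent, also with
noncommutative rank as the local problem, to compute degrees of Dieudonn\'e
determinants.

\subsection{Structure of this paper}

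In Section~\ref{sec:background}, we state the algorithms that we use and recall
the measuring argument of Chermak and Delgado. In Section~\ref{sec:thompson}, we
find the Thompson subgroup of a group built from a graph, and we prove
Theorems~\ref{thm:thompson} and~\ref{thm:approx}.

Section~\ref{sec:pgroups} contains our main algorithm, which finds optimal
commuting pairs in $p$-groups (Theorem~\ref{thm:pgroups}). In
Section~\ref{sec:general}, we combine it with submodular minimization to prove
Theorem~\ref{thm:cd}. Table~\ref{tab:notation} collects our notation.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Symbol & Description\\ \hline\hline
$[x,y]$ & The commutator $x^{-1}y^{-1}xy$\\
$A^p$ & The subgroup generated by the $p$th powers in $A$\\
$O_p(G)$ & The largest normal $p$-subgroup of $G$\\
$Y^\perp$ & The annihilator of a subspace $Y$ in the dual space\\
$\alpha(\Gamma)$ & The largest size of an independent set in $\Gamma$\\
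$\tau(\Gamma)$ & The least size of a vertex cover of $\Gamma$
\end{tabular}
\medskip
\caption{Notation}\label{tab:notation}
\end{table}

\section{Permutation groups, commuting pairs, and modules}
\label{sec:background}

\subsection{Permutation groups}

Groups in the input and output of an algorithm are specified by generators, and
all algorithms are deterministic. We use the following standard
results~\cite{FHL,Kantor,KL,Ronyai,Seress}. Some of them depend on the
classification of finite simple groups.

\begin{fact}\label{fact:library}
Given $G\leq\Sym(n)$ and normal subgroups $Y\leq X$ of $G$, each of the
following can be done in polynomial time.
\begin{ithm}
\item Find $|G|$, test membership in $G$, and find normal closures in $G$.
\item If $X/Y$ is abelian, decompose it into cyclic factors and find the
coordinates of a given element.
\item For a prime $p$, find a Sylow $p$-subgroup of $G$ and find $O_p(G)$.
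\item Find $C_G(X/Y)$ and a chief series of $G$ that passes through $X$.
\end{ithm}
\end{fact}

\subsection{Commuting pairs}
\label{sec:pairs}

Let $U$ and $V$ be subgroups of a finite group. A \emph{commuting pair} in
$(U,V)$ is a pair of subgroups $A\leq U$ and $B\leq V$ such that $[A,B]=1$. Its
\emph{measure} is $|A|\,|B|$. The next lemma is the argument of~\cite{CD}.

\begin{lem}\label{lem:optimal}
There is a unique commuting pair $(A^*,B^*)$ in $(U,V)$ of largest measure such
that $A^*\leq A$ and $B\leq B^*$ for every commuting pair $(A,B)$ of largest
measure.
\end{lem}

\begin{proof}
Let $(A,B)$ and $(A',B')$ have largest measure. Both
$(A\cap A',\langle B,B'\rangle)$ and $(\langle A,A'\rangle,B\cap B')$ are
commuting pairs. Since $|A\cap A'|\,|\langle A,A'\rangle|\geq|A|\,|A'|$, and
likewise for $B$ and $B'$, both have largest measure. Now apply the first
operation repeatedly.
\end{proof}

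We call $(A^*,B^*)$ the \emph{optimal pair} in $(U,V)$. Clearly $B^*=C_V(A^*)$,
so $A^*$ is the least subgroup of $U$ that maximizes $|A|\,|C_V(A)|$. If
$U=V=G$, then $A^*=M(G)$. In that case $(B^*,A^*)$ also has largest measure, so
$A^*\leq B^*$ and $M(G)$ is abelian. For abelian $A\leq G$, comparison with the
pair $(A,A)$ gives $|A|^2\leq|M(G)|\,|G|$. This proves Fact~\ref{fact:cd}.

\subsection{Optimizing over submodules}

For a space $\cB$ of linear maps and a subspace $X$ of their domain, we write
$\cB X$ for the sum of the images of $X$.

\begin{thm}[\cite{IQS}; see also \cite{HH}]\label{thm:iqs}
Given a basis of $\cB\leq\Hom(\F_p^r,\F_p^s)$, one can find a subspace
$X\leq\F_p^r$ that maximizes $\dim X-\dim\cB X$ in time polynomial in $r$, $s$,
and $p$.
\end{thm}

This is usually stated for $r=s$; the general case follows by adding zero rows
or columns. We need a weighted version for modules. Reductions of this kind are
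known from the theory of quiver representations~\cite{CK,Huszar}.

\begin{lem}\label{lem:submodule}
Let $Z=Z^+\oplus Z^-$ be an $\F_p$-space with projections $e^+$ and $e^-$. Let
$\cA\leq\End(Z)$ be a subalgebra, given by generators, that contains $e^+$ and
$e^-$. For positive integers $a$ and $b$, one can find an $\cA$-submodule $N$ of
$Z$ that maximizes
\[
  a\dim e^+N-b\dim e^-N
\]
in time polynomial in $a$, $b$, $p$, and the size of the input.
\end{lem}

\begin{proof}
Compute a basis of $\cA$ and regard $\cB=e^-\cA e^+$ as a space of maps
$Z^+\to Z^-$. Put $\tilde\cB=\cB\otimes\Hom(\F_p^a,\F_p^b)$. If
$\tilde X\leq Z^+\otimes\F_p^a$, and $X$ is the least subspace of $Z^+$ with
$\tilde X\leq X\otimes\F_p^a$, then $\tilde\cB\tilde X=\cB X\otimes\F_p^b$.
Hence Theorem~\ref{thm:iqs}, applied to $\tilde\cB$, yields a subspace
$X\leq Z^+$ that maximizes
\[
  d(X)=a\dim X-b\dim\cB X.
\]
The submodule $N=\cA X$ satisfies $e^+N\geq X$ and $e^-N=\cB X$, so its value is
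at least $d(X)$. Every submodule $N'$ satisfies $e^-N'\geq\cB(e^+N')$, so its
value is at most $d(e^+N')\leq d(X)$.
\end{proof}

\section{The Thompson subgroup}
\label{sec:thompson}

\subsection{From graphs to groups}

Fix a prime $p$. The permutations $\xi:(i,j)\mapsto(i+1,j)$ and
$\eta:(i,j)\mapsto(i,j+i)$ of $\F_p^2$ have order $p$. Their commutator $\zeta$
has order $p$ and commutes with both.

Let $\Gamma$ be a simple graph on $\{1,\dots,m\}$. Form the disjoint union of
one copy of $\F_p$ for each vertex and one copy of $\F_p^2$ for each edge. For
each vertex $v$, define a permutation $g_v$ of this set as follows. It is a
$p$-cycle on the copy of $\F_p$ belonging to $v$. On the copy of $\F_p^2$
belonging to an edge $\{u,v\}$, it acts as $\xi$ if $v<u$ and as $\eta$ if
$v>u$. It fixes all other points. Put
\[
  P_\Gamma=\langle g_1,\dots,g_m\rangle.
\]

If $u$ and $v$ are adjacent, then $[g_u,g_v]$ acts as $\zeta^{\pm1}$ on the copy
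belonging to $\{u,v\}$ and trivially elsewhere. Otherwise $[g_u,g_v]=1$. Hence
$D=[P_\Gamma,P_\Gamma]$ is central and elementary abelian, with a basis indexed
by the edges. The action on the copies of $\F_p$ identifies $P_\Gamma/D$ with
$\F_p^m$. Two elements with images $x,y\in\F_p^m$ commute if, and only if,
\begin{equation}\label{eq:commute}
  x_uy_v=x_vy_u\qquad\text{for every edge }\{u,v\}.
\end{equation}
For a set $I$ of vertices, write $A_I=\langle g_v\mid v\in I\rangle D$. This
subgroup has index $p^{m-|I|}$, and it is abelian if $I$ is independent. Part
(a) of the next proposition translates a result of~\cite{BCGQS}.

\begin{prop}\label{prop:graph}
Let $C$ be the union of the independent sets of size $\alpha(\Gamma)$ in
$\Gamma$.
\begin{ithm}
\item Given an abelian subgroup of index $p^k$ in $P_\Gamma$, one can find a
vertex cover of $\Gamma$ of size at most $k$ in polynomial time. Moreover,
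$a(P_\Gamma)=p^{\tau(\Gamma)}$.
\item $J(P_\Gamma)=A_C$.
\end{ithm}
\end{prop}

\begin{proof}
(a) Let $A$ be abelian of index $p^k$, with image $W\leq\F_p^m$. The
restrictions $\lambda_1,\dots,\lambda_m$ of the coordinate functions to $W$ span
$W^*$. Choose $I$ such that $(\lambda_v)_{v\in I}$ is a basis of $W^*$. For
distinct $u,v\in I$, there are $x,y\in W$ with $x_u=y_v=1$ and $x_v=y_u=0$, so
$u$ and $v$ are not adjacent by~\eqref{eq:commute}. Thus $I$ is independent. Its
complement is a vertex cover of size $m-\dim W\leq k$. Conversely, if $I$ is an
independent set of size $\alpha(\Gamma)$, then $A_I$ is abelian of index
$p^{\tau(\Gamma)}$.

(b) The last observation shows that $A_C\leq J(P_\Gamma)$. Now let $A$ be an
abelian subgroup of largest order, so $k=\tau(\Gamma)$. Every set $I$ chosen as
in (a) then has size $\alpha(\Gamma)$. If $\lambda_v\neq0$, then $I$ can be
chosen to contain $v$, so $v\in C$. Hence every vector of $W$ is supported on
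$C$, and $A\leq A_C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:thompson} and~\ref{thm:approx}}

We use the following result of Spakowski and Vogel~\cite{SV}, which builds on
work of Wagner~\cite{Wagner}.

\begin{fact}\label{fact:compare}
Deciding whether two given graphs satisfy $\tau(\Gamma_1)\leq\tau(\Gamma_2)$ is
complete for $\PNP$ under polynomial-time many-one reductions.
\end{fact}

\begin{proof}[Proof of Theorem~$\ref{thm:thompson}$]
We first show that both problems lie in $\PNP$. Since $|P|\leq p^n$, every
subgroup of $P$ is generated by $n$ elements, and $J(P)$ is generated by at most
$n$ abelian subgroups of largest order. By Fact~\ref{fact:library}, deciding
whether $P$ has an abelian subgroup of order at least $p^d$ is in $\NP$. Binary
search finds the largest such $d$ with $O(\log n)$ queries. For this $d$,
deciding whether at most $n$ abelian subgroups of order $p^d$ generate a group
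of order at least $p^j$ is again in $\NP$. A second binary search therefore
finds $|J(P)|$. A final query asks whether there are such subgroups generating a
group $H$ of order $|J(P)|$ with $g\in H$, or with $g\in Z(H)$, respectively.
Necessarily $H=J(P)$, so this decides both problems.

For hardness, let $\Gamma_1$ and $\Gamma_2$ be graphs. After adding isolated
vertices, which does not change $\tau$, we may assume that they have the same
number of vertices and that $\Gamma_1$ has an isolated vertex $v$. Form $\Gamma$
from their disjoint union by joining every vertex of $\Gamma_1$ to every vertex
of $\Gamma_2$, and let $C$ be as in Proposition~\ref{prop:graph}. Every
independent set of $\Gamma$ lies in $\Gamma_1$ or in $\Gamma_2$. So $v\in C$ if,
and only if, $\alpha(\Gamma_1)\geq\alpha(\Gamma_2)$. Similarly, $v$ has a
neighbor in $C$ if, and only if, $\alpha(\Gamma_2)\geq\alpha(\Gamma_1)$. By
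Proposition~\ref{prop:graph}(b),
\begin{align*}
  g_v\in J(P_\Gamma)&\iff\tau(\Gamma_1)\leq\tau(\Gamma_2),\\
  g_v\in Z(J(P_\Gamma))&\iff\tau(\Gamma_1)<\tau(\Gamma_2).
\end{align*}
The group $P_\Gamma$ can be written down in polynomial time. It has class at
most $2$ and orbits of length at most $p^2$. Since $\PNP$ is closed under
complements, the result follows from Fact~\ref{fact:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:approx}$]
Applied to $P_\Gamma$, the algorithm returns an abelian subgroup of index at
most $p^{c\tau(\Gamma)}$. Proposition~\ref{prop:graph}(a) converts it to a
vertex cover of size at most $c\tau(\Gamma)$.
\end{proof}

\section{Optimal pairs in $p$-groups}
\label{sec:pgroups}

The following theorem is the main ingredient in the proof of
Theorem~\ref{thm:cd}.

\begin{thm}\label{thm:pgroups}
Given a $p$-group $P\leq\Sym(n)$ and normal subgroups $U$ and $V$ of $P$, one
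can find the optimal pair in $(U,V)$ in polynomial time.
\end{thm}

The prime is part of the input here. Throughout this section we fix $P$, $U$,
and $V$, and we put $\ell=\log_p(|U|\,|V|)\leq 2n$. We may assume that
$\ell\geq1$, so $p\leq n$.

\subsection{Slow chains}

Let $\cL$ be the set of commuting pairs $(A,B)$ in $(U,V)$ such that $A$ and $B$
are normal in $P$. We write $(A,B)\leq(A',B')$ if $A\leq A'$ and $B\geq B'$.
Then $\cL$ is a lattice, with
\[
  (A,B)\wedge(A',B')=(A\cap A',BB'),\qquad
  (A,B)\vee(A',B')=(AA',B\cap B').
\]
Its least element is $\bot=(1,V)$ and its greatest is $\top=(U,1)$. Define
\[
  \omega(A,B)=(\ell+1)\log_p|A|+(\ell+2)\log_p|B|.
\]
This is an integer between $0$ and $\mu=\ell(\ell+2)$. For $c,c'\in\cL$,
\begin{equation}\label{eq:modular}
  \omega(c\wedge c')+\omega(c\vee c')=\omega(c)+\omega(c').
\end{equation}

The optimal pair $c^*$ is unique, so it is invariant under conjugation by $P$
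and lies in $\cL$. Since $0\leq\log_p|B|\leq\ell$, the function $\omega$
compares pairs first by their measure and then by $|B|$. By
Lemma~\ref{lem:optimal}, $c^*$ is the only element of $\cL$ at which $\omega$ is
largest.

\begin{defn}\label{def:slow}
A \emph{slow chain} is a nondecreasing sequence $x=(x_t)_{t\in\mathbb{Z}}$ in
$\cL$ whose terms $x_t=(A_t,B_t)$ satisfy, for all $t$,
\[
  A_t^p\leq A_{t-1},\qquad[A_t,P]\leq A_{t-2},\qquad
  B_t^p\leq B_{t+1},\qquad[B_t,P]\leq B_{t+2}.
\]
\end{defn}

We ask commutators to move two steps so that taking $p$th powers is linear on
the factors of the chain, even if $p=2$. We compare sequences, and form their
meets and joins, term by term. The \emph{shift} $\sigma$ is defined by
$(\sigma x)_t=x_{t+1}$.

\begin{lem}\label{lem:lattice}
The set of slow chains is closed under $\wedge$, $\vee$, $\sigma$, and
$\sigma^{-1}$.
\end{lem}

\begin{proof}
The conditions of Definition~\ref{def:slow} are clearly preserved by shifts and
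by intersections of subgroups. For products,
$[A_tA'_t,P]=[A_t,P][A'_t,P]\leq A_{t-2}A'_{t-2}$. In particular,
$A_tA'_t/A_{t-1}A'_{t-1}$ is abelian. It is generated by two subgroups of
exponent dividing $p$, so $(A_tA'_t)^p\leq A_{t-1}A'_{t-1}$. The same argument
applies to $B_tB'_t$.
\end{proof}

Put $T=4\ell\mu+1$. Let $\cS$ be the lattice of slow chains $x$ with $x_t=\bot$
for $t\leq0$ and $x_t=\top$ for $t>T$. The \emph{weight} of $x\in\cS$ is
\[
  w(x)=\sum_{t=1}^T\omega(x_t).
\]
It is an integer between $0$ and $T\mu$, and $w$ satisfies the analogue
of~\eqref{eq:modular}. The next lemma reduces our problem to maximizing the
weight.

\begin{lem}\label{lem:start}
One can construct in polynomial time a chain $x^0\in\cS$ with the following
property. If $z$ has largest weight in $\{x\in\cS\mid x\geq x^0\}$, then
$z_t=c^*$ for some $t\in\{1,\dots,T\}$.
\end{lem}

\begin{proof}
Let $c=(A,B)\in\cL$. By inserting normal subgroups of $P$, refine
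\[
  (1,V)\leq(1,B)\leq(A,B)\leq(A,1)\leq(U,1)
\]
to a sequence $\bot=c_0<c_1<\dots<c_\ell=\top$ in $\cL$ in which each step
changes one coordinate by a factor of order $p$. Consider a chain $x$ that lists
these pairs in order, using each of $c_1,\dots,c_{\ell-1}$ at least twice. Then
$x_t$ and $x_{t+2}$ differ by at most one step. Chief factors of $P$ are
central, so $x$ is slow.

For $c=\bot$, such a refinement can be computed by Fact~\ref{fact:library}. Use
each intermediate pair exactly twice, as late as possible. This gives
$x^0\in\cS$ with $x^0_t=\bot$ for $t\leq T-2\ell$.

For $c=c^*$, use the other intermediate pairs exactly twice and fill the
remaining positions with $c^*$. This gives $y\in\cS$ such that $y_t=c^*$ for at
least $T-2\ell$ values of $t\in\{1,\dots,T\}$. Then $y\vee x^0$ has at least
$T-4\ell$ such terms, so
\[
  w(z)\geq w(y\vee x^0)\geq(T-4\ell)\,\omega(c^*)>T(\omega(c^*)-1).
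\]
Hence $\omega(z_t)=\omega(c^*)$ for some $t\in\{1,\dots,T\}$, and so $z_t=c^*$.
\end{proof}

\subsection{From chains to modules}

For $x\in\cS$, define
\[
  \cS(x)=\{y\in\cS\mid x\leq y\leq\sigma x\}.
\]
We identify this set with the set of submodules of a module over an
$\F_p$-algebra.

\begin{prop}\label{prop:local}
Given $x\in\cS$, one can find an element of $\cS(x)$ of largest weight in
polynomial time.
\end{prop}

\begin{proof}
Write $x_t=(A_t,B_t)$, and put
\[
  \bar A_t=A_{t+1}/A_t,\qquad\bar B_t=B_t/B_{t+1}.
\]
These sections are elementary abelian and centralized by $P$. They are trivial
unless $0\leq t\leq T$. We regard them as $\F_p$-spaces. A choice of subspaces
$X_t\leq\bar A_t$ and $Y_t\leq\bar B_t$ for all $t$ is the same as a choice of
subgroups
\[
  A_t\leq A'_t\leq A_{t+1},\qquad B_{t+1}\leq B'_t\leq B_t.
\]
These subgroups are normal in $P$. The $A'_t$ increase with $t$ and the $B'_t$
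decrease. Every $y\in\cS(x)$ has the form $y_t=(A'_t,B'_t)$ for such a choice.
We now determine which choices give elements of $\cS(x)$.

\smallskip\noindent\emph{Powers.}
The group $A_{t+1}/A_{t-1}$ is abelian and $A_t^p\leq A_{t-1}$. So
$u\mapsto u^p$ induces a linear map $\bar A_t\to\bar A_{t-1}$. Now
$(A'_t)^p\leq A'_{t-1}$ if, and only if, this map sends $X_t$ into $X_{t-1}$.
Likewise, $(B'_t)^p\leq B'_{t+1}$ if, and only if, the linear power map
$\bar B_t\to\bar B_{t+1}$ sends $Y_t$ into $Y_{t+1}$. Equivalently, its
transpose sends $Y_{t+1}^\perp$ into $Y_t^\perp$.

\smallskip\noindent\emph{Commutators with $P$.}
Let $s$ be one of the given generators of $P$. We have
$[uu',s]=[u,s]^{u'}[u',s]$, the section $\bar A_{t-2}$ is central, and
$[A_t,P]\leq A_{t-2}$. So $u\mapsto[u,s]$ induces a linear map
$\bar A_t\to\bar A_{t-2}$. Since $A'_{t-2}$ is normal,
$[A'_t,P]\leq A'_{t-2}$ if, and only if, each of these maps sends $X_t$ into
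$X_{t-2}$. Likewise, $[B'_t,P]\leq B'_{t+2}$ if, and only if, the transposes of
the corresponding maps $\bar B_t\to\bar B_{t+2}$ send $Y_{t+2}^\perp$ into
$Y_t^\perp$.

\smallskip\noindent\emph{Commuting pairs.}
Put $W_t=[A_{t+1},B_t]$. Since $x$ is slow, $W_t\leq A_t\cap B_{t+1}$. As
$[A_t,B_t]=1=[A_{t+1},B_{t+1}]$, the group $W_t$ centralizes both $B_t$ and
$A_{t+1}$. Hence $W_t$ is abelian, and commutation $A_{t+1}\times B_t\to W_t$ is
a homomorphism in each variable. It is trivial on $A_t\times B_t$ and on
$A_{t+1}\times B_{t+1}$. Thus $W_t$ is elementary abelian and we obtain a
bilinear map
\[
  \beta_t:\bar A_t\times\bar B_t\to W_t.
\]
Each $\lambda$ in a basis of $W_t^*$ gives a linear map
$\bar A_t\to\bar B_t^*$, namely $u\mapsto\lambda(\beta_t(u,-))$. Now
$[A'_t,B'_t]=1$ if, and only if, each of these maps sends $X_t$ into
$Y_t^\perp$.

\smallskip
Put $Z=Z^+\oplus Z^-$, where
\[
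  Z^+=\bigoplus_{t=0}^T\bar A_t,\qquad Z^-=\bigoplus_{t=0}^T\bar B_t^*.
\]
Let $\cA\leq\End(Z)$ be generated by the projections onto the summands
$\bar A_t$ and $\bar B_t^*$, and by the maps between these summands listed
above, each extended by zero. We have shown that
\[
  y\longmapsto N=\bigoplus_{t=0}^T\big(X_t\oplus Y_t^\perp\big)
\]
is a bijection from the slow chains with $x\leq y\leq\sigma x$ to the
$\cA$-submodules of $Z$.

Such a chain agrees with $x$ for $t<0$ and for $t>T$. It therefore lies in $\cS$
if, and only if, $y_0=x_0$. This says that $e_0N=0$, where $e_0$ is the
projection onto $\bar A_0\oplus\bar B_0^*$. Hence $\cS(x)$ corresponds to the
set of all submodules of the $\cA$-module
\[
  Z^\circ=\{z\in Z\mid e_0\cA z=0\}.
\]
Under this correspondence,
\[
  w(y)-w(x)=(\ell+1)\dim(N\cap Z^+)-(\ell+2)\dim(N\cap Z^-).
\]
Note that $\dim Z=\ell$. Matrices for the generators of $\cA$ are obtained from
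Fact~\ref{fact:library}, and $Z^\circ$ is then found by linear algebra. The
result follows by applying Lemma~\ref{lem:submodule} to $Z^\circ$ with
$a=\ell+1$ and $b=\ell+2$.
\end{proof}

\subsection{From local to global optima}

Let $x^0$ be as in Lemma~\ref{lem:start}. We call $z\in\cS$ a \emph{solution} if
it has largest weight in $\{x\in\cS\mid x\geq x^0\}$.

\begin{prop}\label{prop:global}
Let $x\in\cS$ satisfy $x^0\leq x\leq z$ for some solution $z$, and let $y$ have
largest weight in $\cS(x)$.
\begin{ithm}
\item There is a solution $z'$ with $y\leq z'$.
\item If $w(y)=w(x)$, then $x$ is a solution.
\end{ithm}
\end{prop}

\begin{proof}
(a) Since $y\wedge z\in\cS(x)$, we have $w(y\wedge z)\leq w(y)$.
By~\eqref{eq:modular}, $w(y\vee z)\geq w(z)$. So $z'=y\vee z$ is a solution.

(b) Choose the solution $z\geq x$ to be minimal. By Lemma~\ref{lem:lattice},
both
\[
  u=z\wedge\sigma x\qquad\text{and}\qquad v=\sigma^{-1}z\vee x
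\]
are slow chains. Both lie between $x$ and $z$, so they belong to $\cS$, and
$u\in\cS(x)$. Since $u_t=z_t\wedge x_{t+1}$ and $v_{t+1}=z_t\vee x_{t+1}$,
equation~\eqref{eq:modular} gives
\[
  \omega(u_t)+\omega(v_{t+1})=\omega(z_t)+\omega(x_{t+1}).
\]
Sum this over $0\leq t\leq T$, and cancel the terms for $u_0=z_0=\bot$ and
$v_{T+1}=x_{T+1}=\top$. We obtain
\[
  w(u)+w(v)=w(z)+w(x).
\]
By hypothesis $w(u)\leq w(x)$, so $w(v)\geq w(z)$ and $v$ is a solution. The
minimality of $z$ forces $v=z$; that is, $z_t=z_{t-1}\vee x_t$ for all $t$.
Since $z_0=x_0$ and $x$ is nondecreasing, induction on $t$ shows that $z=x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pgroups}}

Start with $x=x^0$. Use Proposition~\ref{prop:local} to find $y\in\cS(x)$ of
largest weight. If $w(y)>w(x)$, then replace $x$ by $y$ and repeat; otherwise
stop. Weights are integers between $0$ and $T\mu$, so there are $O(\ell^5)$
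iterations. In each of them we discard redundant generators, so the size of $x$
remains polynomially bounded.

By Proposition~\ref{prop:global}(a), the current chain always lies between $x^0$
and a solution. By Proposition~\ref{prop:global}(b), the final chain is a
solution. By Lemma~\ref{lem:start}, a term of this chain at which $\omega$ is
largest is the optimal pair $c^*$. \qed

\section{The Chermak--Delgado subgroup}
\label{sec:general}

Now let $G\leq\Sym(n)$ be an arbitrary nontrivial group, and put $M=M(G)$.
Although $M$ is abelian, its Sylow subgroups cannot be treated separately,
because their centralizers need not have coprime indices. We show that the
primes do separate once we specify the centralizers of the chief factors below
$M$. Finding the right centralizers is a submodular minimization problem.

\subsection{A rational objective}

Put $\varepsilon=1/(4|G|^3)$. For each prime $p$ dividing $|G|$, choose a
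rational number $r_p>0$ within $\varepsilon/2$ of the natural logarithm of $p$.
Polynomially many bits suffice. For a subgroup $A$ of order $\prod_pp^{a_p}$,
put $\rho(A)=\sum_pa_pr_p$. For a commuting pair in $(G,G)$, define
\[
  \nu(A,B)=\rho(A)+(1+\varepsilon)\rho(B).
\]

\begin{lem}\label{lem:rational}
The pair $(M,C_G(M))$ is the only commuting pair in $(G,G)$ at which $\nu$ is
largest.
\end{lem}

\begin{proof}
The sum $\rho(A)+\rho(B)$ depends only on the measure $|A|\,|B|$. The measure
has at most $2|G|$ prime factors, counted with multiplicity, so this sum is
within $1/(4|G|^2)$ of its logarithm. Also
$0\leq\varepsilon\rho(B)\leq1/(4|G|^2)$. The logarithms of distinct positive
integers not exceeding $|G|^2$ differ by at least $1/|G|^2$. Hence a pair
$(A,B)$ that maximizes $\nu$ has largest measure. By Lemma~\ref{lem:optimal},
$M\leq A$ and $B\leq C_G(M)$. Maximality of $\nu$ now forces $B=C_G(M)$, and so
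$A=M$.
\end{proof}

\subsection{Separating the primes}

Fix a chief series of $G$, and let $\cK$ be the set of centralizers in $G$ of
its abelian factors. Then $|\cK|\leq\log_2|G|$. By the Jordan--H\"older Theorem,
$\cK$ contains the centralizer of every abelian chief factor of $G$. For
$S\subseteq\cK$, let $K(S)$ be the intersection of the members of $S$, with
$K(\varnothing)=G$.

\begin{defn}
Let $S\subseteq\cK$. A normal subgroup $A$ of $G$ has \emph{type $S$} if it is
nilpotent and $C_G(X/Y)\in S$ for every chief factor $X/Y$ of $G$ with
$X\leq A$. A commuting pair $(A,B)$ of normal subgroups of $G$ is
\emph{$S$-admissible} if $A$ has type $S$ and $B\leq K(S)$. We write $h(S)$ for
the largest value of $\nu$ on an $S$-admissible pair.
\end{defn}

Suppose $A$ and $A'$ have types $S$ and $S'$. Then $A\cap A'$ has type
$S\cap S'$. By the theorems of Fitting and Jordan--H\"older, $AA'$ has type
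$S\cup S'$. In particular, there is a largest normal subgroup of each type.

\begin{lem}\label{lem:super}
If $S,S'\subseteq\cK$, then $h(S)+h(S')\leq h(S\cup S')+h(S\cap S')$.
\end{lem}

\begin{proof}
Let $(A,B)$ and $(A',B')$ attain $h(S)$ and $h(S')$. The pair $(AA',B\cap B')$
is $(S\cup S')$-admissible. Since $K(S)K(S')\leq K(S\cap S')$, the pair
$(A\cap A',BB')$ is $(S\cap S')$-admissible. By the product formula for orders,
the values of $\nu$ on these two pairs add up to $\nu(A,B)+\nu(A',B')$.
\end{proof}

\begin{prop}\label{prop:evaluate}
Given $S\subseteq\cK$, one can find an $S$-admissible pair that attains $h(S)$
in polynomial time.
\end{prop}

\begin{proof}
Put $K=K(S)$. For each prime $p$ dividing $|G|$, let $R_p$ be the largest normal
$p$-subgroup of type $S$. We first compute $R_p$. Suppose we have found a normal
subgroup $R\leq R_p$ of $G$; initially $R=1$. Let $E$ be the $\F_pG$-module of
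elements of order dividing $p$ in $Z(O_p(G)/R)$. For each $p$-factor $X/Y$ of
our chief series whose centralizer is in $S$, compute $\Hom_G(X/Y,E)$ by solving
linear equations. If there is a nonzero homomorphism, then the preimage in $G$
of its image is a larger normal $p$-subgroup of type $S$, and we repeat with
this subgroup. If there is none, then $R=R_p$. Indeed, a minimal normal subgroup
of $G/R$ inside $R_p/R$ would lie in $E$ and be $G$-isomorphic to one of these
factors.

The group $K$ centralizes every chief factor of $G$ below $R_p$, so
$K/C_K(R_p)$ is a $p$-group. Find a Sylow $p$-subgroup $Q_p$ of $K$. It maps
onto this quotient, so
\begin{equation}\label{eq:index}
  |K:C_K(H)|=|Q_p:C_{Q_p}(H)|\qquad\text{for every }H\leq R_p.
\end{equation}
The normal subgroups of type $S$ are the products $A=\prod_pA_p$, where
$A_p\leq R_p$ is normal in $G$. For a given $A$, the best choice of $B$ is
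$C_K(A)=\bigcap_pC_K(A_p)$. By~\eqref{eq:index}, the subgroups $C_K(A_p)$ have
pairwise coprime indices in $K$. Therefore
\begin{equation}\label{eq:split}
\begin{split}
  \nu(A,C_K(A))={}&(1+\varepsilon)\rho(K)\\
  &+\sum_pr_p\big(\log_p|A_p|-(1+\varepsilon)\log_p|Q_p:C_{Q_p}(A_p)|\big).
\end{split}
\end{equation}

Both $R_p$ and $Q_p=R_pQ_p\cap K$ are normal in the $p$-group $R_pQ_p$. Use
Theorem~\ref{thm:pgroups} to find the optimal pair $(A_p^*,B_p^*)$ in
$(R_p,Q_p)$. Since $\varepsilon\log_p|Q_p|<1$, Lemma~\ref{lem:optimal} shows
that $A_p^*$ maximizes the summand for $p$ in~\eqref{eq:split} over all
subgroups of $R_p$. By~\eqref{eq:index}, it is also the least subgroup
$H\leq R_p$ that maximizes $|H|/|K:C_K(H)|$. This description is invariant under
conjugation by $G$, so $A_p^*$ is normal in $G$. Hence $A=\prod_pA_p^*$ and
$B=C_K(A)$ form the required pair. We can compute $B$ as the intersection of the
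normal subgroups $K$ and $C_G(A)$; such intersections, like the one defining
$K$, take polynomial time~\cite{FHL}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cd}}

Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS} proved that a rational-valued
submodular set function, given by an evaluation oracle, can be minimized in time
polynomial in the size of the ground set and the bit length of the values. By
Lemma~\ref{lem:super} and Proposition~\ref{prop:evaluate}, this applies to $-h$.
We thus find in polynomial time a set $S\subseteq\cK$ that maximizes $h$,
together with an $S$-admissible pair $(A,B)$ such that $\nu(A,B)=h(S)$.

Let $S_0$ be the set of centralizers of the chief factors of $G$ below $M$. The
subgroup $M$ is abelian and normal, so it has type $S_0$, and
$C_G(M)\leq K(S_0)$. Hence $(M,C_G(M))$ is $S_0$-admissible, and
\[
  \nu(A,B)=h(S)\geq h(S_0)\geq\nu(M,C_G(M)).
\]
By Lemma~\ref{lem:rational}, $A=M$. \qed

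\end{document}
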